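\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\vhi}{\varphi}
\DeclareMathOperator{\Hdim}{HDim}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[A short proof of the dichotomy]
{A short proof of the dichotomy for the Hausdorff dimension
of nonergodic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_\lambda$ be the $\tfrac12\times1$ billiard table with a horizontal wall
  of length $\frac{1-\lambda}{2}$ attached to the middle of a vertical side.
Cheung, Hubert and Masur proved that its nonergodic directions have Hausdorff
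  dimension $\tfrac12$ if $\lambda$ is irrational and its continued fraction
  denominators satisfy $\sum_k\frac{\log\log q_{k+1}}{q_k}<\infty$, and
  dimension $0$ in all other cases.
We give a short elementary proof.
In place of their tree of slits we use a single rule, valid for every
  irrational $\lambda$, for choosing the partial quotients of the direction.
\end{abstract}
\maketitle

\section{Introduction}
In 1969 Veech (\cite{Ve}) studied two-point extensions of circle rotations in
  which the sheet is switched over an interval, and discovered that they can be
  minimal without being uniquely ergodic.
These maps are return maps of a billiard (see \cite{MT}).
For $0<\lambda<1$, the table $P_\lambda$ is a rectangle of width $\tfrac12$ and
  height $1$, with a horizontal wall of length $\frac{1-\lambda}{2}$ attached to
  the middle of one vertical side.
It unfolds to the translation surface $X_\lambda$ made of two unit square tori,
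  each cut along a horizontal slit of length $\lambda$, glued crosswise.
We write $\NE(P_\lambda)$ for the set of directions in which the linear flow on
  $X_\lambda$ is not ergodic with respect to area.

Masur (\cite{Ma}) proved that the nonergodic directions of any translation
  surface have Hausdorff dimension at most $\tfrac12$.  In particular,
\begin{equation}\label{ieq:Masur}
  \Hdim\NE(P_\lambda)\le\tfrac12.
\end{equation}
Cheung (\cite{Ch}) obtained equality for Diophantine $\lambda$, while
  Boshernitzan's appendix to that paper gives dimension $0$ for a residual set
  of $\lambda$.
Cheung, Hubert and Masur then settled every case.

\begin{theorem}[\cite{CHM}]\label{thm:dichotomy}
If $\lambda$ is irrational and the denominators $q_k$ of its convergents
  satisfy\footnote{This is the P\'erez Marco condition of holomorphic dynamics
  (\cite{PM}).  Initial terms with $q_{k+1}=1$ are omitted.}
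\begin{equation}\label{PM}
  \sum_k\frac{\log\log q_{k+1}}{q_k}<\infty,
\end{equation}
  then $\Hdim\NE(P_\lambda)=\tfrac12$.
For every other $\lambda\in(0,1)$, $\Hdim\NE(P_\lambda)=0$.
\end{theorem}

The lower bound occupies six sections of \cite{CHM}.
It builds a tree of slits by alternating a Liouville construction with a
  Diophantine one, the latter resting on lattice point counts and a notion of
  normal slit, and it has to manage the transitions between them.
Wei's extension to slits in other directions (\cite{We}) follows the same plan.
Other methods give dimension $\tfrac12$ for almost every translation surface
  (\cite{GF}), but they do not address a prescribed $\lambda$.

In this paper we prove Theorem~\ref{thm:dichotomy} with one construction, which
  does not look at the continued fraction of $\lambda$.
We quote (\ref{ieq:Masur}), as does \cite{CHM}.
Everything else is derived from textbook facts.

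Let $Q_j$ be the denominators of the convergents of an irrational inverse slope
  $\theta$, and let $\|\cdot\|$ be the distance to the nearest integer.
Both halves of the proof start from the implications
\begin{equation}\label{criterion}
  \sum_j\|Q_j\lambda/2\|<\infty \ \Longrightarrow\ \theta\in\NE(P_\lambda)
  \ \Longrightarrow\ \sum_j\|Q_j\lambda\|<\infty.
\end{equation}
These are not new.
They follow from work of Guenais and Parreau
  (\cite[Corollaire~1 and Proposition~1]{GP}), which completes that of Veech.
They play the role of the summable cross-products criteria of Masur--Smillie
  (\cite{MS}) and Cheung--Eskin (\cite{CE}) used in \cite{CHM}.
We prove them directly in \S\ref{s:Criterion}.

\subsection{Sketch of dimension $0$ case}
As long as $Q_j\le q_{k+1}/2$, at least every other term $\|Q_j\lambda\|$ is
  $\frac{1}{2q_k}$ or more.
Unless $\theta$ is a Liouville number, the number of such terms is at least a
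  constant times $\log\log q_{k+1}$.
So if (\ref{PM}) fails, every irrational nonergodic direction is Liouville.
This mechanism is that of \cite{CHM}.
With (\ref{criterion}) in hand it needs only ordinary continued fractions
  (\S\ref{s:Upper}).

\subsection{Sketch of dimension $1/2$ case}
Put $c_j=\|Q_j\lambda/2\|$.
We choose the partial quotients of $\theta$ one at a time.
Since $Q_{j+1}=a_{j+1}Q_j+Q_{j-1}$, raising $a_{j+1}$ by one moves
  $Q_{j+1}\lambda/2$ around the circle by a step of length $c_j$.
On each turn it comes within $c_j/2$ of zero, so there are many ways to have
  $c_{j+1}\le c_j/2$.
We call this a \emph{drop}.
If the closest point is so near zero that later turns would take too long, we
  use the second closest point instead, and then $c_{j+1}\approx c_j$.
We call this a \emph{pause}.
The rule is set up in \S\ref{s:Cantor}.

The turns are selected so that a pause occurs only when $c_j$ is very near a
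  fraction $1/d$, and so that during pauses $c_j$ moves away from $1/d$.
A run of pauses then forces $\|d\lambda\|$ to be extremely small, which can
  happen only up to a time dictated by the $q_k$.
This is Lemma~\ref{lem:pause}, and it leads straight to (\ref{PM}).
The use of a Cantor set with doubly exponential scales goes back to \cite{Ch}.
The rule and Lemma~\ref{lem:pause} are, as far as we know, new.

\section{Convergents, coboundaries, and summable distances}\label{s:Criterion}
In this section we fix notation and prove (\ref{criterion}).

A nonhorizontal direction is represented by its inverse slope $\theta$.
Rational directions are countable and so do not affect Hausdorff dimension.
By Lemma~\ref{lem:coboundary} below, only $\theta$ modulo $1$ matters.
So from now on $\theta=[0;a_1,a_2,\dots]$ is an irrational number in $(0,1)$.

\begin{notation}
We write $\T=\R/\Z$, and $|E|$ for the Lebesgue measure of a set $E$.
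The relation $A\ll B$ means that $A$ is at most a constant times $B$.
Throughout, $$\beta=\lambda/2<\tfrac12,\qquad c_j=\|Q_j\beta\|,\qquad
  \delta_j=Q_j\theta-P_j,$$
  where $P_j/Q_j$ are the convergents of $\theta$, with $Q_{-1}=0$ and $Q_0=1$.
\end{notation}

We use the following facts from \cite{Kh}:
\begin{gather}
  Q_{j+1}=a_{j+1}Q_j+Q_{j-1},\qquad P_{j+1}Q_j-P_jQ_{j+1}=\pm1,\label{CF1}\\
  \frac{1}{2Q_{j+1}}<|\delta_j|<\frac{1}{Q_{j+1}},\qquad
  \|n\theta\|>\frac{1}{2Q_j}\quad\text{for }0<|n|<Q_j.\label{CF2}
\end{gather}
They also hold for the convergents $p_k/q_k$ of an irrational $\lambda$.
Since $Q_{j+2}\ge2Q_j$, we have
\begin{equation}\label{CF3}
  \sum_{i<j}Q_i\ll Q_j,\qquad\sum_{j>i}|\delta_j|\ll|\delta_i|.
\end{equation}

Let $\vhi:\T\to\{\pm1\}$ equal $-1$ on $[0,\lambda)$ and $1$ elsewhere.

\begin{lemma}\label{lem:coboundary}
We have $\theta\in\NE(P_\lambda)$ if and only if some measurable
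  $f:\T\to\{\pm1\}$ satisfies
\begin{equation}\label{eq:cob}
  f(x+\theta)=\vhi(x)f(x)\quad\text{for a.e. }x.
\end{equation}
\end{lemma}
\begin{proof}
The two horizontal circles just below the slits form a cross-section with
  constant return time.
The return map is $(x,s)\mapsto(x+\theta,\vhi(x)s)$ on $\T\times\{\pm1\}$.
A real function $g(x)+sf(x)$ is invariant exactly when $g$ is invariant under
  the rotation and $f$ satisfies (\ref{eq:cob}).
In that case $g$ and $|f|$ are constant, because the rotation is ergodic.
\end{proof}

\subsection{A sufficient condition}
As in \cite{Ve} and \cite{GP}, we approximate $\lambda$ by even multiples of
  $\theta$, for which (\ref{eq:cob}) can be solved explicitly.

\begin{proposition}\label{prop:suff}
If $\sum c_j<\infty$, then $\theta\in\NE(P_\lambda)$.
\end{proposition}
\begin{proof}
Write $Q_i\beta=R_i+\gamma_i$ with $R_i\in\Z$ and $|\gamma_i|=c_i$.
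By (\ref{CF1}), for each $j\ge1$ there are integers $n_j,m_j$ with
  $$n_jP_i-m_jQ_i=R_i\qquad(i=j-1,\ j).$$
Set $\eta_j=\beta-n_j\theta+m_j$.
Then $\gamma_i=Q_i\eta_j+n_j\delta_i$ for $i=j-1,j$.
This linear system in $\eta_j,n_j$ has determinant $\pm1$, so
  $$|\eta_j|\le|\delta_{j-1}|+|\delta_j|\to0,\qquad |n_j|\le Q_j(c_{j-1}+c_j).$$
Moreover $(n_{j+1}-n_j)P_j=(m_{j+1}-m_j)Q_j$.  Therefore
\begin{equation}\label{ieq:nj}
  Q_j\mid n_{j+1}-n_j\qquad\text{and}\qquad
  |n_{j+1}-n_j|\,|\delta_j|\le c_{j-1}+2c_j+c_{j+1}.
\end{equation}

Let $\sigma(x)=(-1)^{\lfloor x\rfloor}$, so that
  $\vhi(x)=\sigma(x)\sigma(x-\lambda)$.
Define $g_n$ for all $n\in\Z$ by $g_0=1$ and
  $g_n(x)=g_{n-1}(x)\sigma(x-n\theta)$.
The function $f_j=g_{2n_j}$ has an even number of factors, so it has period $1$.
By telescoping, for a.e. $x$,
\begin{equation}\label{eq:approx}
  f_j(x+\theta)f_j(x)=\sigma(x)\sigma(x-2n_j\theta)
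  =\sigma(x)\sigma(x-\lambda+2\eta_j)\longrightarrow\vhi(x).
\end{equation}

Now $f_jf_{j+1}$ is the product of $\sigma(x-i\theta)$ over $2|n_{j+1}-n_j|$
  consecutive integers $i$.
By (\ref{ieq:nj}), these integers split into $|n_{j+1}-n_j|$ pairs
  $\{i,i+Q_j\}$.
With $y=x-i\theta$, such a pair contributes
  $(-1)^{P_j}\sigma(y)\sigma(y-\delta_j)$, which is constant off a subset of
  $\T$ of measure $|\delta_j|$.
So, after changing the signs of the $f_j$ one after another, we have
  $f_{j+1}=f_j$ off a set of measure at most $|n_{j+1}-n_j|\,|\delta_j|$.
These measures are summable by (\ref{ieq:nj}).
By the Borel--Cantelli lemma $f_j$ converges a.e.
The sign changes do not affect (\ref{eq:approx}), so the limit satisfies
  (\ref{eq:cob}).
\end{proof}

\subsection{A necessary condition}
We use the Borel--Cantelli lemma in its second moment form (\cite{KS}): if
  $E_j\subset\T$ and $S_J=\sum_{j\le J}|E_j|\to\infty$, with
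  $\sum_{i,j\le J}|E_i\cap E_j|\ll S_J^2$ for large $J$, then $|\limsup E_j|>0$.
Estimates of this type also underlie \cite{CE} and, for arcs centered along an
  orbit of a rotation, \cite{FK}.
Let $$\rho_j=\min_{|n|\le Q_j/4}\|\lambda-n\theta\|.$$

\begin{lemma}\label{lem:jump}
If $\theta\in\NE(P_\lambda)$, then $\sum Q_j\rho_j<\infty$.
\end{lemma}
\begin{proof}
Since $\rho_j$ is nonincreasing, we may assume it never vanishes.
Let $f$ be as in Lemma~\ref{lem:coboundary}.
Consider only those $j$ with $Q_j\ge4$, and put
  $$h_j=\min\Bigl(\rho_j,\frac{1}{4Q_j}\Bigr),\qquad I=(-h_j,h_j).$$
For $0<|n|\le Q_j/4$ the arc $I+n\theta$ contains neither $\lambda$ nor, by
  (\ref{CF2}), the point $0$.  So $\vhi$ is constant on it.
On $I$ itself, $\vhi(x)=-\sgn x$.
Iterating (\ref{eq:cob}) gives, for $1\le n\le Q_j/4$ and a.e. $x\in I$,
  $$f(x-n\theta)=\pm f(x),\qquad f(x+n\theta)=\pm\sgn(x)f(x),$$
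  with signs independent of $x$.
Let $u,v\in[-1,1]$ be the averages of $f$ on the two halves of $I$.
One of $|u+v|/2$ and $|u-v|/2$ is at most $\tfrac12$.
Hence, in one of the two families
  $$\{I-n\theta:1\le n\le Q_j/4\},\qquad\{I+n\theta:1\le n\le Q_j/4\},$$
  the average of $f$ on every arc lies in $[-\tfrac12,\tfrac12]$.
Let $E_j$ be the union of that family.
As $|f|=1$ and $h_j\to0$, Lebesgue's differentiation theorem gives
  $|\limsup E_j|=0$.

By (\ref{CF2}), the centers of the arcs of $E_j$ are more than $\frac{1}{2Q_j}$
  apart.
So the arcs are disjoint and $|E_j|\ge Q_jh_j/4$.
For $i<j$ we have $h_j\le h_i$, so each arc of $E_i$ meets at most $8Q_jh_i+1$
  arcs of $E_j$.  Thus
  $$|E_i\cap E_j|\le Q_i(8Q_jh_i+1)\,2h_j\ll|E_i||E_j|+\frac{Q_i}{Q_j}|E_j|.$$
By (\ref{CF3}), $\sum_{i,j\le J}|E_i\cap E_j|\ll S_J^2+S_J$.
Since $|\limsup E_j|=0$, the sums $S_J$ must be bounded.
So $\sum Q_jh_j<\infty$, which also forces $h_j=\rho_j$ for large $j$.
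\end{proof}

\begin{proposition}\label{prop:nec}
If $\theta\in\NE(P_\lambda)$, then $\sum\|Q_j\lambda\|<\infty$.
\end{proposition}
\begin{proof}
Let $n_j$ attain the minimum $\rho_j$; note that $n_0=0$.
Put $n=n_{j+1}-n_j$, so that $|n|\le Q_{j+1}/2$ and $n\theta=m+\eta$ with
  $m\in\Z$ and $|\eta|\le2\rho_j$.
The integer $mQ_j-nP_j=n\delta_j-Q_j\eta$ has absolute value less than
  $\tfrac12+2Q_j\rho_j$.
By Lemma~\ref{lem:jump} it vanishes for large $j$, and then
  $|n_{j+1}-n_j|\,|\delta_j|\le2Q_j\rho_j$.
Using (\ref{CF3}), we get
  $$\sum_j|n_j||\delta_j|\le\sum_i|n_{i+1}-n_i|\sum_{j>i}|\delta_j|
    \ll\sum_i|n_{i+1}-n_i|\,|\delta_i|<\infty.$$
Finally, $\|Q_j\lambda\|\le Q_j\rho_j+|n_j||\delta_j|$.
\end{proof}

\section{Hausdorff dimension $0$}\label{s:Upper}
We first put both series in Theorem~\ref{thm:dichotomy} and (\ref{criterion})
  into a common form.

\begin{notation}
Suppose $\lambda$ is irrational.
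For an integer $D\ge3$, let $q(D)$ be the least $q_k$ exceeding $D$, and put
  $$\omega(D)=\log\log q(D)>0.$$
\end{notation}

\begin{lemma}\label{lem:series}
{\rm(i)} Condition (\ref{PM}) holds if and only if
  $\sum_{D\ge3}\omega(D)/D^2<\infty$.

{\rm(ii)} A sequence $t_j\in[0,1]$ is summable if and only if
  $$\sum_{D\ge3}\frac{\#\{j:t_j\ge1/D\}}{D^2}<\infty.$$
\end{lemma}
\begin{proof}
In (i) we may replace $D^{-2}$ by $\frac1D-\frac1{D+1}$.
The terms with $q_k\le D<q_{k+1}$ then add up to
  $(\frac1{q_k}-\frac1{q_{k+1}})\log\log q_{k+1}$.
The series $\sum(\log\log q_{k+1})/q_{k+1}$ always converges, since $q_k$ grows
  at least exponentially.  This proves (i).
For (ii), exchange the order of summation: the sum of $D^{-2}$ over
  $D\ge\max(3,1/t)$ lies between $t/3$ and $2t$.
\end{proof}

The Liouville numbers have Hausdorff dimension $0$ (\cite[Ch.~2]{Ox}).
So the second assertion of Theorem~\ref{thm:dichotomy} follows from the next
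  lemma.

\begin{lemma}\label{lem:zero}
Let $\theta\in\NE(P_\lambda)$ be irrational.  Then $\lambda$ is irrational, and
  if (\ref{PM}) fails, $\theta$ is a Liouville number.
\end{lemma}
\begin{proof}
Consecutive $Q_j$ are coprime, so no integer $q\ge2$ divides two of them in a
  row.
If $\lambda=p/q$ in lowest terms, then $\|Q_j\lambda\|\ge1/q$ infinitely often,
  contrary to Proposition~\ref{prop:nec}.
So $\lambda$ is irrational.

Suppose $\theta$ is not Liouville.
Then there is $N>1$ with $Q_{j+1}\le Q_j^N$ for large $j$, so
  $\log\log Q_j\ll j$.
Let $D$ be large, with $q_k\le D<q_{k+1}$.
The indices $j$ with $Q_j\le q_{k+1}/2$ form an initial segment of length
  $\gg\omega(D)$.
For at least every other one of them $q_k\nmid Q_j$, and then
  $$\|Q_j\lambda\|\ge\frac1{q_k}-\frac{Q_j}{q_kq_{k+1}}\ge\frac1{2q_k}
    \ge\frac1{2D}.$$
Hence $\#\{j:2\|Q_j\lambda\|\ge1/D\}\gg\omega(D)$ for large $D$.
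Proposition~\ref{prop:nec} and Lemma~\ref{lem:series} now imply (\ref{PM}).
\end{proof}

\section{Cantor set construction}\label{s:Cantor}
From now on $\lambda$ is irrational.
Fix $r>1$ and set
  $$L_j=\lceil\exp(r^j)\rceil\ge3,\qquad\tau_j=2^{-j}\beta\qquad(j\ge0).$$
At step $j$ there will be exactly $L_j$ choices for $a_{j+1}$, and we shall keep
  $\tau_j\le c_j\le\beta$.
Implied constants may depend on $r$ and $\lambda$.

\subsection{Choice of partial quotients}
The only counting we need concerns arithmetic progressions modulo $1$.

\begin{lemma}\label{lem:AP}
Let $u,\alpha\in\R$ and let $L$ be a positive integer.
At least $L$ integers $\ell\in[1,3L]$ satisfy
  $$\|u+\ell\alpha\|\ge\min\bigl(\tfrac18,\tfrac12L\|\alpha\|\bigr).$$
\end{lemma}
\begin{proof}
Let $b$ be the largest integer in $[1,L]$ with $b\|\alpha\|\le\tfrac12$.
Either $b=L$ or $2b\|\alpha\|>\tfrac12$, so
  $\|b\alpha\|=b\|\alpha\|\ge\min(\tfrac14,L\|\alpha\|)$.
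Each of the $2L$ pairs $\{i,i+b\}$, $1\le i\le2L$, contains an $\ell$ with
  $\|u+\ell\alpha\|\ge\tfrac12\|b\alpha\|$.
No integer lies in more than two of these pairs.
\end{proof}

When $0<c_j\le\beta$, let $d_j\ge2$ be an integer nearest to $1/c_j$, and put
  $$e_j=\Bigl|c_j-\frac1{d_j}\Bigr|.$$

\begin{definition}
Step $j$ is a \emph{drop} if $\tau_{j+1}\le c_{j+1}\le c_j/2$.
It is a \emph{pause} if
\begin{equation}\label{def:pause}
  \min(c_j/8,\,L_je_j)\le c_j-c_{j+1}<\tau_{j+1}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:step}
Suppose $a_1,\dots,a_j$ are given and $\tau_j\le c_j\le\beta$.
Then there are $L_j$ positive integers $a_{j+1}$, each with
  $a_{j+1}+1\le4L_j/\tau_j$, for which step $j$ is a drop or a pause.
For each of them $\tau_{j+1}\le c_{j+1}\le c_j$.
\end{lemma}
\begin{proof}
Write $c=c_j$.
Choose a sign and $y\in[0,1)$ so that $\pm Q_j\beta\equiv c$ and
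  $\pm Q_{j-1}\beta\equiv-y$ modulo $1$, with the same sign in both.
The choice $a_{j+1}=a$ then gives $c_{j+1}=\|ac-y\|$.
For an integer $\ell\ge1$ put $t_\ell=(y+\ell)/c>2$.
Since $c<\tfrac12$,
  $$c_{j+1}=c\,|a-t_\ell|\qquad\text{whenever }|a-t_\ell|\le1.$$
Thus the two integers adjacent to $t_\ell$ give the values
  $$c_{j+1}=z\quad\text{and}\quad c_{j+1}=c-z,\qquad\text{where }
    z=c\|t_\ell\|\le c/2.$$

Apply Lemma~\ref{lem:AP} with $u=y/c$, $\alpha=1/c$ and $L=L_j$.
Since $c\|1/c\|=d_je_j\ge2e_j$, we obtain $L_j$ values of $\ell\le3L_j$ for
  which
  $$z\ge\min(c/8,\,L_je_j).$$
For each of them we select one integer $a$.
If $z\ge\tau_{j+1}$, take the one giving $c_{j+1}=z$; this is a drop.
Otherwise take the one giving $c_{j+1}=c-z$; this is a pause, and
  $c_{j+1}>\tau_j-\tau_{j+1}=\tau_{j+1}$.

The $t_\ell$ are more than $2$ apart, so different $\ell$ give different $a$.
Lastly, $a+1\le t_\ell+2\le(3L_j+2)/c\le4L_j/\tau_j$.
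\end{proof}

Since $c_0=\beta=\tau_0$, Lemma~\ref{lem:step} can be applied at step $0$ and
  then repeated indefinitely.
For each string $a_1,\dots,a_j$ that arises, fix $L_j$ choices of $a_{j+1}$ as in
  the lemma.
Let $F(r)$ be the set of all $\theta=[0;a_1,a_2,\dots]$ obtained in this way.
For every $\theta\in F(r)$ the sequence $c_j$ is nonincreasing, and every step is
  a drop or a pause.

\subsection{Dimension of the Cantor set}
The number of strings of length $j$ is $N_j=\prod_{i<j}L_i$.
By (\ref{CF1}), each of them has
  $$Q_j\le\prod_{i<j}(a_{i+1}+1)\le B_j:=\prod_{i<j}\frac{4L_i}{\tau_i}.$$
For $j\ge1$ we have
\begin{equation}\label{eq:growth}
  \log N_j=\frac{r^j}{r-1}+O(j),\qquad\log B_j=\frac{r^j}{r-1}+O(j^2).
\end{equation}

\begin{lemma}\label{lem:dim}
$\Hdim F(r)\ge\frac1{2r}$.
\end{lemma}
\begin{proof}
The strings of length $j$ determine $N_j$ disjoint open intervals covering
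  $F(r)$.  Each has length
  $$\frac{1}{Q_j(Q_j+Q_{j-1})}\ge\frac1{2B_j^2}.$$
Let $\mu$ be the probability measure on $F(r)$ that gives each of them mass
  $1/N_j$.
Given a short interval $U$, choose $j$ with
  $\frac1{2B_{j+1}^2}\le|U|<\frac1{2B_j^2}$.
Then $U$ meets at most two intervals of level $j$, so $\mu(U)\le2/N_j$.
By (\ref{eq:growth}), $\log N_j/\log(2B_{j+1}^2)\to\frac1{2r}$.
So for each $0<\kappa<\frac1{2r}$ we have $\mu(U)\le2|U|^\kappa$ for all
  sufficiently short $U$.
The mass distribution principle (\cite[\S4.1]{Fa}) gives $\Hdim F(r)\ge\kappa$.
\end{proof}

\section{Hausdorff dimension $1/2$}\label{s:Lower}
It remains to show that drops are frequent enough to make $\sum c_j$ converge.
By (\ref{eq:growth}) there is $C$ with $\log B_{i+1}\le Cr^i$ for all $i\ge0$.
Fix an integer $m\ge1$ with $r^m\ge C+1$.
Then for all $\theta\in F(r)$ and $i\ge0$,
\begin{equation}\label{ieq:m}
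  Q_{i+1}/L_{i+m}\le\exp(-r^i).
\end{equation}

The next lemma is the key point of the proof.

\begin{lemma}\label{lem:pause}
Let $\theta\in F(r)$, and let $D\ge3$ and $i$ be integers with
\begin{equation}\label{ieq:late}
  i\ge\max\Bigl(2\log_2D,\ \frac{\omega(D)}{\log r}\Bigr).
\end{equation}
If $c_{i+m}\ge1/D$, then one of the steps $i,\dots,i+m$ is a drop.
\end{lemma}
\begin{proof}
Suppose they are all pauses.
For $i\le j\le i+m$ we have $c_j\ge1/D$, hence $d_j\le D$.
By (\ref{ieq:late}) we also have $\tau_{j+1}<\frac1{4D^2}<c_j/8$.
So (\ref{def:pause}) yields
\begin{equation}\label{ieq:stuck}
  L_je_j\le c_j-c_{j+1}<\frac1{4D^2}\qquad(i\le j\le i+m).
\end{equation}

For $i\le j<i+m$ it follows that
  $$\Bigl|\frac1{d_j}-\frac1{d_{j+1}}\Bigr|\le e_j+(c_j-c_{j+1})+e_{j+1}
    <\frac1{D^2}.$$
Therefore $d_i,\dots,d_{i+m}$ all equal the same integer $d\le D$.
Then (\ref{ieq:stuck}) gives $L_je_j\le c_j-c_{j+1}\le e_j+e_{j+1}$, so
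  $e_j\le e_{j+1}$.  Consequently
  $$e_i\le e_{i+1}\le e_{i+m}<\frac1{4D^2L_{i+m}}.$$

Since $Q_j\beta\equiv\pm c_j$ modulo $1$, for $j=i$ and $j=i+1$ we get
  $$\|dQ_j\lambda\|\le2\|dc_j\|\le2de_j<\frac1{4L_{i+m}}.$$
Now $P_{i+1}Q_i-P_iQ_{i+1}=\pm1$ and $0\le P_i,P_{i+1}\le Q_{i+1}$.
So, by (\ref{ieq:m}),
  $$\|d\lambda\|\le Q_{i+1}\bigl(\|dQ_i\lambda\|+\|dQ_{i+1}\lambda\|\bigr)
    <\tfrac12\exp(-r^i).$$
On the other hand $d<q(D)$, so (\ref{CF2}) applied to $\lambda$ gives
  $\|d\lambda\|>\frac1{2q(D)}$.
Hence $q(D)>\exp(r^i)$, that is, $\omega(D)>i\log r$.
This contradicts (\ref{ieq:late}).
\end{proof}

\begin{lemma}\label{lem:sum}
If (\ref{PM}) holds, then $F(r)\subset\NE(P_\lambda)$.
\end{lemma}
\begin{proof}
Let $\theta\in F(r)$ and $D\ge3$.
Let $i$ be the least integer satisfying (\ref{ieq:late}), and put
  $K=\lceil\log_2D\rceil$ and $J=i+K(m+1)$.
We claim that $c_J<1/D$.
If not, split the steps $i,\dots,J-1$ into $K$ blocks of $m+1$ consecutive steps.
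Each block contains a drop by Lemma~\ref{lem:pause}, so
  $c_J\le2^{-K}c_0<1/D$, a contradiction.
As $c_j$ is nonincreasing, the claim gives
  $$\#\{j:c_j\ge1/D\}\le J\ll\log D+\omega(D).$$
By Lemma~\ref{lem:series} and (\ref{PM}), $\sum c_j<\infty$.
Proposition~\ref{prop:suff} now shows that $\theta\in\NE(P_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $\lambda$ is rational or (\ref{PM}) fails, the dimension is $0$ by
  Lemma~\ref{lem:zero}.
Otherwise, Lemmas~\ref{lem:dim} and \ref{lem:sum} give
  $\Hdim\NE(P_\lambda)\ge\frac1{2r}$ for every $r>1$.
Letting $r\to1$ and using (\ref{ieq:Masur}), we conclude that the dimension is
  $\tfrac12$.
\end{proof}

\end{document}
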